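\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{mathtools,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathfrak h}

\title{Bloch waves and edge transport in Haldane-like models\\ with quasi-periodic disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

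\begin{abstract}
We give a short proof of the theorems of Caragiulo, Mastropietro and Porta on the edge two-point function, the edge susceptibility and the edge conductance of Haldane-like models with weak quasi-periodic disorder. One contraction argument trades the disorder for a vector potential along the edge, and one cohomological equation gauges this potential away. The resulting Bloch waves determine the resolvent near the Fermi energy, and both theorems follow by integrating the resolvent. No multiscale analysis or KAM iteration is needed. The correction to the relativistic two-point function is shown to decay like the inverse square of the distance.
\end{abstract}

\tableofcontents

\section{Introduction}

The boundary of a quantum Hall sample carries currents that flow in one direction only \cite{Halperin}. The net number of these edge modes is fixed by the bulk Hall conductivity \cite{SKR,EG}, and they produce absolutely continuous spectrum even in disordered samples \cite{BW}. Such topological statements do not determine the decay of the correlations along the edge, nor non-universal quantities such as the edge susceptibility.

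For systems that are translation invariant along the edge, these finer questions have been answered by renormalization group (RG) methods, also in the presence of weak interactions \cite{AMP,MP}; for the validity of linear response in the non-interacting case see \cite{PS}. Caragiulo, Mastropietro and Porta \cite{CMP} went beyond translation invariance. They considered non-interacting fermions on a cylinder with one mode on each edge, as in the Haldane model \cite{Hal}, and added a weak quasi-periodic potential with Diophantine frequency. They proved that the two-point function is asymptotic to a relativistic propagator dressed by quasi-periodic amplitudes, and they computed the edge susceptibility and the edge conductance from the Kubo formula. Their proof, the only one we know, uses a renormalized expansion with small divisors on all scales, a flow of running coupling constants, two Ward identities and the anomalous bubble diagram.

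In this paper we derive both results from one elementary estimate for the one-particle resolvent, Proposition \ref{prp:G}. Up to a short-ranged term and a small error, the resolvent near the Fermi energy is a product of two Bloch waves and a step function. The Bloch waves come from the Banach fixed point theorem, with no small divisors, followed by a single linear cohomological equation. A contour integral then gives the two-point function. The step function expresses the absence of backscattering, and it reduces the Kubo formula to the jump of the resolvent across the real axis.

We keep the hypotheses of \cite{CMP}, including finite cylinders and arbitrary dependence on the transverse coordinate, and we use none of the results of that paper. We obtain slightly more: the remainder decays with exponent $2$, and the renormalized parameters are real-analytic in the coupling and independent of the temperature. One detail of the statement in \cite{CMP} has to be corrected. The Fermi momentum is rounded there to the dual lattice, and this creates an error which is not negligible when the inverse temperature is comparable to the circumference. We prove the theorem without rounding, and we also bound the effect of rounding; see Remark \ref{rem:compare}.

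Several ideas below have well-known antecedents. Removing disorder from a chiral edge by a gauge transformation is standard in physics, see {\it e.g.} \cite{KFP}. The reduction of a quasi-periodic system on a one-dimensional invariant bundle by a scalar cohomological equation is classical \cite{JS}. Li, Wang, You and Zhou \cite{LWYZ} recently reduced scalar long-range operators with small potentials to their center directions, working in Banach algebras and without small divisors. Section \ref{sec:bloch} is in the same spirit, but it avoids transfer operators and is uniform in the width of the cylinder. In momentum space a chiral mode resembles a monotone quasi-periodic potential, for which resonances are known to be absent \cite{BLS,KPS}. The auxiliary channels of Section \ref{sec:free} form a one-sided Grushin problem \cite{SZ}, and contour integrals of the resolvent are a usual way to bound Fermi correlations \cite{AG}. Finally, our use of charge conservation in Section \ref{sec:transport} is a one-particle version of the Ward identity argument of \cite{AMP,MP,CMP}. Unlike the RG, our method is tied to non-interacting fermions with one mode per edge.

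Section \ref{sec:model} defines the model, and Section \ref{sec:main} contains the two theorems and an outline of their proofs. In Section \ref{sec:res} we construct the resolvent and prove Theorem \ref{thm:2pt}. In Section \ref{sec:transport} we prove Theorem \ref{thm:resp}. Appendices \ref{app:CT} and \ref{app:rel} contain two standard estimates, and Appendix \ref{app:round} deals with the rounding.

\section{The model}\label{sec:model}

\subsection{The Hamiltonian and the Gibbs state}

Let $\Lambda_L=(\Z/L_1\Z)\times\{1,\dots,L_2\}$, with points $\vec x=(x_1,x_2)$. Wave functions take values in $\mathbb C^S$ and vanish at $x_2=1,L_2$. We regard them as functions of $x_1$ with values in the Hilbert space $\hh$ of one column, and we set $(T\psi)(x_1)=\psi(x_1+1)$. The two edges are labelled by $\omega=\pm$, with $|x_2|_+=x_2$ and $|x_2|_-=L_2-x_2$. Throughout, also in the assumptions, $C$ and $c$ are positive constants independent of $L=(L_1,L_2)$ and of the temperature.

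\begin{assumption}[Free Hamiltonian]
$H$ is the periodization of a self-adjoint operator $H^\infty$ on $\ell^2(\Z;\hh)$ which has norm at most $C$ and range $\sqrt2$, and commutes with $T$. Hence there are matrices $A$ and $B=B^*$ on $\hh$, tridiagonal in $x_2$, such that
\[
H^\infty=AT+B+A^*T^{-1},\qquad \hat H(k)=Ae^{ik}+B+A^*e^{-ik}.
\]
\end{assumption}

\begin{assumption}[Disorder]
The potential $\varphi(\vec x)=\sum_{n\in\Z}\hat\varphi_n(x_2)e^{in\alpha x_1}$ is real, and $|\hat\varphi_n(x_2)|\le Ce^{-c|n|}$. The number $\alpha/2\pi$ is a continued fraction convergent, with denominator $L_1$, of a number $\alpha_\infty/2\pi$ such that $|n\alpha_\infty|_{\mathbb T}\ge c|n|^{-\tau}$ for $n\ne0$. Here $|\cdot|_{\mathbb T}=\dist(\cdot,2\pi\Z)$.
\end{assumption}

For $0<|n|\le L_1/2$ we have $|n(\alpha-\alpha_\infty)|\le\pi/L_1\le\frac12|n\alpha|_{\mathbb T}$. Therefore
\begin{equation}\label{eq:dio}
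|n\alpha|_{\mathbb T}\ge c|n|^{-\tau}\qquad\text{for }0<|n|\le L_1/2 .
\end{equation}

\begin{assumption}[Edge modes]\label{ass:edge}
Let $\mu$ be the chemical potential. For some $\delta>0$ independent of $L$, the eigenvalues of $\hat H(k)$ in $(\mu-\delta,\mu+\delta)$ form exactly two smooth branches $\varepsilon_\pm(k)$. Each is defined on an interval, satisfies $|\varepsilon_\omega'|\ge c$, and equals $\mu$ at a point $k_F^\omega$. The normalized eigenvectors obey
\[
|\xi^\omega(k;x_2)|+|\partial_k\xi^\omega(k;x_2)|\le Ce^{-c|x_2|_\omega}.
\]
\end{assumption}

We write $\xi_\omega=\xi^\omega(k_F^\omega)$ and $v_\omega=\varepsilon'_\omega(k_F^\omega)=\langle\xi_\omega,\hat H'(k_F^\omega)\xi_\omega\rangle$. The case $k_F^+=k_F^-$ is allowed. The bound on the slope follows from $|v_\omega|\ge c$ after decreasing $\delta$, so this is the setting of \cite{CMP}, with the uniformity in $L$ made explicit.

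Let $h_L=H+\lambda\varphi-\mu$, let $d\Gamma$ denote fermionic second quantization, and let $\langle\cdot\rangle_{\beta,\mu,L}$ be the Gibbs state of $d\Gamma(h_L)$ at inverse temperature $\beta$. Put $\bm x=(x_0,x_1)$ and $\vec{\bm x}=(x_0,\vec x)$. For $t=x_0-y_0\in(0,\beta)$, the Euclidean two-point function is the $S\times S$ matrix
\begin{equation}\label{eq:S2}
\begin{split}
S_2^{\beta,L}(\vec{\bm x};\vec{\bm y})&=\big\langle e^{t\,d\Gamma(h_L)}a_{\vec x}\,e^{-t\,d\Gamma(h_L)}a^*_{\vec y}\big\rangle_{\beta,\mu,L}=f_t(h_L)(\vec x,\vec y),\\
f_t(z)&=\frac{e^{-tz}}{1+e^{-\beta z}} .
\end{split}
\end{equation}
It is extended to a $\beta$-antiperiodic, left-continuous function of $t$, which corresponds to normal ordering at equal times. Distances are measured by
\[
\|\bm x\|=|x_0|_\beta+\dist(x_1,L_1\Z),\qquad |t|_\beta=\dist(t,\beta\Z).
\]

\subsection{Transport}

Let $1_{\vec x}$ be the projection on the site $\vec x$, and let $I(\vec x,\vec y)=i(1_{\vec x}H1_{\vec y}-1_{\vec y}H1_{\vec x})$ be the bond current. The one-particle density is $j_{0,\vec x}=1_{\vec x}$, and the current along the edge is
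\[
j_{1,\vec x}=I(\vec x,\vec x+\vec e_1)+\frac12\sum_\pm\big(I(\vec x,\vec x+\vec e_1\pm\vec e_2)+I(\vec x\pm\vec e_2,\vec x+\vec e_1)\big).
\]
Summing over a column counts each bond to the next column once:
\begin{equation}\label{eq:column}
\sum_{x_2}\langle\psi,j_{1,\vec x}\psi\rangle=-2\Im\langle\psi(x_1),A\psi(x_1+1)\rangle_\hh .
\end{equation}

Fix a real Schwartz function $\mu_\infty$ and a real $\phi_\infty\in C_c^\infty(\R^2)$, such that
\[
\langle\mu,\phi\rangle_{\rm edge}:=\int_\R\mu_\infty(x,0)\phi_\infty(x,0)\,dx\ne0 .
\]
The perturbation and the observable are
\[
P(\vec x)=\mu_\infty(\theta\vec x),\qquad \mathcal J_\nu=\theta\sum_{\vec y}\phi_\infty(\theta y_1,y_2/\ell)\,j_{\nu,\vec y}\qquad(\nu=0,1),
\]
where on the cylinder both profiles are periodized in the first coordinate. The Kubo formula for the response to $-e^{\eta t}d\Gamma(P)$ reads
\begin{equation}\label{eq:kubo}
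\chi_\nu^{\beta,L}(\eta,\theta)=i\int_{-\infty}^0dt\,e^{\eta t}\big\langle\big[d\Gamma(\mathcal J_\nu),d\Gamma(e^{ih_Lt}Pe^{-ih_Lt})\big]\big\rangle_{\beta,\mu,L}.
\end{equation}
The edge susceptibility $G_0$ and the edge conductance $G_1$ are
\begin{equation}\label{eq:Gdef}
G_\nu=\lim_{\ell\to\infty}\lim_{\theta\to0^+}\lim_{\eta\to0^+}\frac{\chi_\nu(\eta,\theta)}{\langle\mu,\phi\rangle_{\rm edge}},\qquad
\chi_\nu=\lim_{\beta\to\infty}\lim_{L_1,L_2\to\infty}\chi_\nu^{\beta,L}.
\end{equation}

\section{Main result}\label{sec:main}

Let $\chi\in C_c^\infty(\R^2)$ be any cutoff function equal to $1$ near the origin. The constants in the next theorem may depend on $\chi$ and $\kappa$.

\begin{theorem}[Two-point function]\label{thm:2pt}
There is $\lambda_0>0$, and for each $\kappa>0$ there is $\beta_0$, such that for real $|\lambda|<\lambda_0$ and $\beta_0\le\beta\le\kappa\min(L_1,L_2)$,
\begin{equation}\label{eq:main}
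S_2^{\beta,L}(\vec{\bm x};\vec{\bm y})=\sum_{\omega=\pm}e^{ik_F^\omega(\lambda)(x_1-y_1)}Z_\omega(\vec x)\,\check g_\omega(\bm x-\bm y)\,Z_\omega(\vec y)^*+R(\vec{\bm x};\vec{\bm y}),
\end{equation}
\begin{equation}\label{eq:gcheck}
\check g_\omega(\bm x)=\frac1{\beta L_1}\sum_{q_0\in\frac{2\pi}\beta(\Z+\frac12)}\ \sum_{q_1\in\frac{2\pi}{L_1}\Z-k_F^\omega(\lambda)}
\frac{e^{i\bm q\cdot\bm x}\,\chi(\bm q)}{iv_{0,\omega}(\lambda)q_0+v_{1,\omega}(\lambda)q_1},
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] The real numbers $k_F^\omega(\lambda)$, $v_{0,\omega}(\lambda)$, $v_{1,\omega}(\lambda)$ and the vectors $Z_\omega(\vec x)\in\mathbb C^S$ are real-analytic in $\lambda$ and independent of $\beta$. At $\lambda=0$ they equal $k_F^\omega$, $1$, $v_\omega$ and $\xi_\omega(x_2)$. Moreover,
\begin{equation}\label{eq:Zbd}
Z_\omega(\vec x)=\sum_{n\in\Z}Z_{n,\omega}(x_2)e^{-in\alpha x_1},\qquad |Z_{n,\omega}(x_2)|\le C|\lambda|^{\delta_{n\ne0}}e^{-c|n|-c|x_2|_\omega}.
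\end{equation}
\item[(ii)] The velocities are given by
\begin{equation}\label{eq:vel}
v_{0,\omega}(\lambda)=\sum_n\|Z_{n,\omega}\|_\hh^2,\qquad
v_{1,\omega}(\lambda)=\sum_n\big\langle Z_{n,\omega},\hat H'(k_F^\omega(\lambda)-n\alpha)Z_{n,\omega}\big\rangle_\hh .
\end{equation}
\item[(iii)] $R(\vec{\bm x};\vec{\bm y})=\sum_nR_n(\bm x-\bm y;x_2,y_2)e^{-in\alpha y_1}$, where
\begin{equation}\label{eq:Rbd}
|R_n(\bm x;x_2,y_2)|\le C|\lambda|^{\delta_{n\ne0}}e^{-c|n|-c|x_2-y_2|}\,(1+\|\bm x\|)^{-2}.
\end{equation}
\item[(iv)] Replace $k_F^\omega(\lambda)$ in \eqref{eq:main}, \eqref{eq:gcheck}, \eqref{eq:vel} by a nearest point $k^\omega_{F,L}(\lambda)$ of $\frac{2\pi}{L_1}\Z$. Then the second identity in \eqref{eq:vel} holds up to $O(1/L_1)$, and \eqref{eq:Rbd} holds with its last factor replaced by
\begin{equation}\label{eq:rounded}
(1+\|\bm x\|)^{-2}+L_1^{-1}(1+\|\bm x\|/\beta)^{-2}.
\end{equation}
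\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
\begin{itemize}
\item[(i)] Theorem 3.1 of \cite{CMP} is stated with $k^\omega_{F,L}(\lambda)$, and with a remainder $O((1+\|\bm x\|)^{-1-\vartheta})$ for some $\vartheta>0$. By \eqref{eq:rounded}, that bound holds for any $\vartheta\in(0,1]$ when $\beta^{1+\vartheta}\le\kappa L_1$, and in particular when the thermodynamic limit is taken first. For $\beta$ of order $L_1$ the rounded form can fail already at $\lambda=0$; see Appendix \ref{app:round}. The unrounded form holds in the whole range.
\item[(ii)] Multiplying $Z_\omega$ by a positive number, and both velocities by its square, affects neither \eqref{eq:main} nor \eqref{eq:vel}. We use this freedom to take $v_{0,\omega}(\lambda)=1$.
\end{itemize}
\end{remark}

The assumptions allow $H^\infty$ and $\hat\varphi_n$ to depend on $L_2$. We call a sequence $L_1,L_2\to\infty$ \emph{convergent} if $H^\infty(\vec x,\vec y)$ and $\hat\varphi_n(x_2)$ converge for all fixed arguments. This is automatic for restrictions of a fixed half-plane model.

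\begin{theorem}[Transport coefficients]\label{thm:resp}
Let $|\lambda|<\lambda_0$. Along any convergent sequence, the limits \eqref{eq:Gdef} and $\mathfrak v(\lambda)=\lim_Lv_{1,+}(\lambda)/v_{0,+}(\lambda)$ exist, and
\begin{equation}\label{eq:resp}
G_0=\frac1{2\pi|\mathfrak v(\lambda)|},\qquad G_1=\frac{\sgn\mathfrak v(\lambda)}{2\pi}.
\end{equation}
\end{theorem}

\begin{remark}
Every sequence of volumes has a convergent subsequence. Hence \eqref{eq:resp} holds whenever the limits \eqref{eq:Gdef} exist, and no hypothesis has been added to Theorem 3.3 of \cite{CMP}.
\end{remark}

\subsection{Sketch of the proof}

The resolvent kernel of the chiral operator $-iv\partial_x$ at separation $m$ is
\begin{equation}\label{eq:g}
g_v(z;m)=\frac{i\sgn(\Im z)}{|v|}\,e^{izm/v}\times
\begin{cases}\mathbf 1(m\ge0)&\text{if }\Im z/v>0,\\ \mathbf 1(m<0)&\text{if }\Im z/v<0.\end{cases}
\end{equation}
After adding a potential $V$, the kernel becomes $\psi(x)g_v(z;x-y)\overline{\psi(y)}$, where $\psi=e^{-i\int V/v}$. We show that the lattice model has the same structure near the Fermi energy.

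Small divisors arise when one perturbs a Bloch wave while keeping its momentum constant in space. We therefore let the momentum be a \emph{function} of $x_1$. Since $v_\omega\neq0$, a variation of this function acts precisely on the modes on which $H^\infty-\mu$ is small. The linearized equation then has a short-ranged right inverse (Lemma \ref{lem:free}), and the nonlinear equation is solved by contraction. Only afterwards do we make the momentum constant, by a gauge transformation (Proposition \ref{prp:bloch}). The same right inverse, corrected by a Neumann series, gives the resolvent (Proposition \ref{prp:G}). Theorem \ref{thm:2pt} then follows from Cauchy's formula for $f_t$.

The Kubo formula is an integral of a product of two resolvents, which propagate from $\vec y$ to $\vec x$ and back. If the two energies lie in the same half-plane, the step functions in \eqref{eq:g} forbid long round trips. Then $P$ is effectively constant, and a constant potential produces no response. What remains is an interval of length $\eta$ where the energies lie in opposite half-planes. It contributes the jump $i/|v|$ of $g_v$, which gives \eqref{eq:resp}.

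\section{Resolvent analysis}\label{sec:res}

We work on the infinite strip, with the rational frequency $\alpha$, and set
\[
h_0=H^\infty-\mu,\qquad h=h_0+\lambda\varphi,\qquad G(z)=(h-z)^{-1}.
\]
We assume that $L_2$ is large, as we may since $L_2\ge\beta_0/\kappa$. ``Periodic'' means $L_1$-periodic in $x_1$, and we often write $x$ for $x_1$.

\subsection{Norms}

Fix a small $\gamma>0$ and a parameter $\rho\in(0,1]$. A periodic scalar function has a unique expansion $f(x)=\sum_{-L_1/2<n\le L_1/2}f_ne^{-in\alpha x}$. We set $\Av f=f_0$ and
\[
|f|_\gamma=\sum_nw_n|f_n|,\qquad w_0=1,\qquad w_n=\rho^{-1}e^{\gamma|n|}\quad(n\ne0).
\]
The weight is submultiplicative modulo $L_1$. So this is a Banach algebra norm, invariant under translations and complex conjugation. The only purpose of $\rho$ is to produce the factors $|\lambda|^{\delta_{n\ne0}}$, and no constant will depend on it. The following lemma, in which $\nabla=1-T^{-1}$, is the only place where small divisors occur.

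\begin{lemma}[Cohomological equation]\label{lem:coh}
Every periodic $f$ equals $\Av f+\nabla F$ for a unique periodic $F$ with $\Av F=0$, and $|F|_{\gamma/2}\le C|f|_\gamma$.
\end{lemma}
\begin{proof}
We have $F_n=f_n/(1-e^{in\alpha})$ for $n\neq0$. Now use \eqref{eq:dio}.
\end{proof}

We adjoin to the strip two copies of $\Z$, the \emph{lines} $\omega=+$ and $\omega=-$, placed at heights $0$ and $L_2$. They carry scalar functions. Let $l$ range over the pairs $(x_2,\sigma)$, $1\le\sigma\le S$, and over the two lines, and let $d(l,l')$ be the distance between the heights. For an operator $X$ commuting with $T^{L_1}$, and $0\le s\le\gamma$, put
\[
W_{m,l,l'}=e^{s|m|+\gamma d(l,l')}\,\big|\,y\mapsto X(y+m,l;\,y,l')\,\big|_\gamma,
\]
\[
\|X\|_s=\max\Big\{\sup_l\sum_{m,l'}W_{m,l,l'},\ \sup_{l'}\sum_{m,l}W_{m,l,l'}\Big\},\qquad
\|X\|_s^\infty=\sup_{m,l,l'}W_{m,l,l'}.
\]
The norm $\|\cdot\|_s$ is submultiplicative and invariant under adjoints. It dominates $\|\cdot\|_s^\infty$ and, by Schur's test, the operator norm. Also,
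\begin{equation}\label{eq:module}
\|XYX'\|_s^\infty\le\|X\|_s\|Y\|_s^\infty\|X'\|_s .
\end{equation}
We abbreviate $\|X\|=\|X\|_\gamma$, and we call $X$ \emph{local} if $\|X\|\le C$. For example $h_0$ is local, and $\|\lambda\varphi\|\le C|\lambda|/\rho$.

A periodic function $U:\Z\to\hh$ attached to the edge $\omega$ is identified with the multiplication operator from the line $\omega$ to the strip. Thus
\[
\|U\|=\sum_{x_2,\sigma}e^{\gamma|x_2|_\omega}|U_\sigma(\cdot,x_2)|_\gamma,
\]
and $\xi_\omega$ is local. We write $XU$ for the product of operators, and $X\cdot U$ for the function obtained by applying $X$ to $U$. One has $\|X\cdot U\|\le\|X\|\|U\|$.

We shall decrease $\gamma$ finitely many times without comment; this preserves all earlier bounds. We write $X\approx Y$ if $\|X-Y\|\le Ce^{-cL_2}$, and likewise for numbers. Halving $\gamma$ shows that
\begin{equation}\label{eq:cross}
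X\approx0\quad\text{for every local operator $X$ from one line to the other.}
\end{equation}

\subsection{The unperturbed problem}\label{sec:free}

For a periodic scalar function $p$, possibly complex, let
\[
h[p]=ATe^{ip}+B+e^{-ip}A^*T^{-1}+\lambda\varphi-\mu
\]
be the Hamiltonian with vector potential $p$, and let $h_0[p]$ be its value at $\lambda=0$. For constant $k$ we have
\begin{equation}\label{eq:gauge}
h[k]=e^{-ikx}he^{ikx},\qquad h[k]\,e^{iF}=e^{iF}h[k+\nabla F].
\end{equation}
Define an operator on a line, and an operator from that line to the strip, by
\[
D_k=1-e^{ik}T^{-1},\qquad (N[k,U]f)(x)=AU(x+1)f(x+1)-e^{-ik}A^*U(x-1)f(x).
\]
In $h(Uf)(x)$, substitute $f(x+1)=e^{ik}f(x)+D_kf(x+1)$ and $f(x-1)=e^{-ik}(f(x)-D_kf(x))$. This gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
hU=h[k]\cdot U+N[k,U]D_k .
\end{equation}
Let $N^0_\omega=N[k_F^\omega,\xi_\omega]$. These two operators make up for the lack of invertibility of $h_0$.

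\begin{lemma}[A local right inverse]\label{lem:free}
There are local, translation-invariant operators $K^0$ on the strip, and $M^0_\omega$ from the strip to the line $\omega$, such that
\begin{equation}\label{eq:bezout0}
h_0K^0+\sum_\omega N^0_\omega M^0_\omega=1 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\Delta=h_0^2+\sum_\omega N_\omega^0N_\omega^{0*}\ge c$. Indeed, $\Delta^{-1}$ is then local by Lemma \ref{lem:CT}, and we take $K^0=h_0\Delta^{-1}$ and $M^0_\omega=N_\omega^{0*}\Delta^{-1}$.

The symbol of $N^0_\omega$ is the vector $\hat N_\omega(k)=(e^{ik}A-e^{-ik_F^\omega}A^*)\xi_\omega$, and $\hat N_\omega(k_F^\omega)=-i\hat H'(k_F^\omega)\xi_\omega$. Fix a small $\epsilon>0$, a real $k$ and a unit vector $u\in\hh$. If $\|(\hat H(k)-\mu)u\|_\hh\ge\epsilon^2$, then $\langle u,\hat\Delta(k)u\rangle\ge\epsilon^4$. Otherwise the spectral theorem gives
\[
u=\sum_\omega u_\omega\,\xi^\omega(k)+O(\epsilon),
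\]
where the sum is over the branches with $|\varepsilon_\omega(k)-\mu|<\epsilon$. For these, $|k-k_F^\omega|_{\mathbb T}\le C\epsilon$. Choose $\omega$ with $|u_\omega|$ maximal, so that $|u_\omega|\ge1/3$. By Assumption \ref{ass:edge},
\[
|\langle\hat N_\omega(k),u\rangle|\ge|u_\omega|\big(|v_\omega|-C\epsilon-Ce^{-cL_2}\big)-C\epsilon\ge|v_\omega|/4
\]
for $\epsilon$ small and $L_2$ large. In both cases $\langle u,\hat\Delta(k)u\rangle\ge c$.
\end{proof}

\subsection{Bloch waves}\label{sec:bloch}

\begin{proposition}[Bloch waves]\label{prp:bloch}
There are $\lambda_0,r_0>0$ with the following property. For complex $|\lambda|\le\rho\lambda_0$ and $|z|\le r_0$, there exist numbers $k_\omega(z)$ and periodic functions $U_\omega(z)$, analytic in $(\lambda,z)$ and independent of $\rho$, such that
\begin{equation}\label{eq:bloch}
\begin{gathered}
|k_\omega(z)-k_F^\omega|+\|U_\omega(z)-\xi_\omega\|\le C(|\lambda|/\rho+|z|),\\
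\big(h[k_\omega(z)]-z\big)\cdot U_\omega(z)\approx0 .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\omega$, and let $\tilde X=e^{-ik_F^\omega x}Xe^{ik_F^\omega x}$; this conjugation preserves the norms. For a scalar function $b$ and an $\hh$-valued function $V$, expanding the exponentials gives
\[
h_0[k_F^\omega+b]\cdot(\xi_\omega+V)=\tilde h_0\cdot V+i\tilde N^0_\omega\cdot b+Q(V,b).
\]
Here $Q$ is analytic, is bounded by $C$ on the unit ball, and has no constant or linear term. We look for $V=\tilde K^0\cdot u$ and $b=-i\tilde M^0_\omega\cdot u$, with an unknown periodic function $u$ attached to the edge $\omega$. By \eqref{eq:bezout0},
\begin{equation}\label{eq:fixed}
\begin{split}
\big(h[k_F^\omega+b]-z\big)\cdot(\xi_\omega+V)&=u-\mathcal F(u)-\tilde N^0_{-\omega}\tilde M^0_{-\omega}\cdot u,\\
\mathcal F(u)&:=(z-\lambda\varphi)(\xi_\omega+V)-Q(V,b).
\end{split}
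\end{equation}
We have $\|\mathcal F(0)\|\le C(|\lambda|/\rho+|z|)$, and on the ball $\|u\|\le\epsilon$ the Lipschitz constant of $\mathcal F$ is at most $C(\epsilon+\lambda_0+r_0)$. Choose first $\epsilon$, and then $\lambda_0$ and $r_0$, small. Then $\mathcal F$ is a contraction of this ball, and its fixed point satisfies $\|u\|\le C(|\lambda|/\rho+|z|)$. The fixed point is the uniform limit of the iterates $\mathcal F^n(0)$, so it is analytic in $(\lambda,z)$ and independent of $\rho$.

By \eqref{eq:cross}, $\tilde M^0_{-\omega}\cdot u\approx0$. So the first line of \eqref{eq:fixed} is $\approx0$. Write $b=\Av b+\nabla F$ as in Lemma \ref{lem:coh}, and set
\[
k_\omega(z)=k_F^\omega+\Av b,\qquad U_\omega(z)=e^{iF}(\xi_\omega+V).
\]
Then \eqref{eq:bloch} follows from \eqref{eq:gauge}.
\end{proof}

From now on $\lambda$ is real. For real $k$, the operator $h[k]$ is symmetric for the scalar product $(U,V)=\Av\langle U,V\rangle_\hh$. We divide $U_\omega(z)$ by the number $(U_\omega(0),U_\omega(0))^{1/2}=1+O(\lambda)$, which preserves \eqref{eq:bloch}, and define
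\begin{equation}\label{eq:param}
\begin{gathered}
Z_\omega=U_\omega(0),\qquad k_F^\omega(\lambda)=\Re k_\omega(0),\\
v_{0,\omega}(\lambda)=(Z_\omega,Z_\omega)=1,\qquad v_{1,\omega}(\lambda)=\big(Z_\omega,h'[k_F^\omega(\lambda)]\cdot Z_\omega\big),
\end{gathered}
\end{equation}
where $h'[k]=\partial_kh[k]$. Item (i) of Theorem \ref{thm:2pt} follows from Proposition \ref{prp:bloch} with $\rho=1$. Item (ii) is \eqref{eq:param} written in Fourier modes. In particular $|v_{1,\omega}(\lambda)|\ge c$ for small $\lambda_0$.

When $\omega$ is fixed we abbreviate $Z=Z_\omega$, $k=k_F^\omega(\lambda)$ and $v=v_{1,\omega}(\lambda)$. By \eqref{eq:column}, the current of the wave $e^{ikx}Z$ from column $x-1$ to column $x$ is
\[
J(x)=-2\Im\Omega(x),\qquad \Omega(x)=e^{ik}\langle Z(x-1),AZ(x)\rangle_\hh .
\]
The definition of $v$ says that $\Av J=v$.

\begin{lemma}[Consequences of self-adjointness]\label{lem:sa}
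We have $k_\omega(0)\approx k$, $\ \partial_zk_\omega(0)\approx1/v$, and $J\approx v$.
\end{lemma}

\begin{proof}
Let $k_\omega(0)=k+iy$. By \eqref{eq:bloch},
\[
0\approx\Im\,(Z,h[k+iy]\cdot Z)=\Im\Av\big(e^{-y}\Omega+e^{y}\overline\Omega\big)=v\sinh y .
\]
Hence $y\approx0$, and $h[k]\cdot Z\approx0$.

Next, differentiate the second line of \eqref{eq:bloch} at $z=0$, using Cauchy's estimate for the error:
\[
h[k]\cdot\partial_zU_\omega(0)+\partial_zk_\omega(0)\,h'[k]\cdot Z-Z\approx0 .
\]
The scalar product with $Z$ gives $v\,\partial_zk_\omega(0)\approx1$.

Finally, $J(x+1)-J(x)=-2\Im\langle Z(x),(h[k]\cdot Z)(x)\rangle_\hh$. So $\nabla J\approx0$, and Lemma \ref{lem:coh} gives $J\approx\Av J$.
\end{proof}

\subsection{The resolvent near the Fermi energy}

Let $\psi_\omega(\vec x)=e^{ik_F^\omega(\lambda)x_1}Z_\omega(\vec x)$, and let $g_\omega$ be the kernel \eqref{eq:g} with $v=v_{1,\omega}(\lambda)$.

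\begin{proposition}[Resolvent]\label{prp:G}
There are $\lambda_0,r,c_0,c_1>0$ such that the following holds for $|\lambda|\le\rho\lambda_0$. For all $z$ in
\[
\Sigma=\big\{z:\ |\Re z|\le|\Im z|,\quad e^{-c_0L_2}\le|z|\le r\big\}
\]
we have
\begin{equation}\label{eq:G}
G(z;\vec x,\vec y)=\sum_\omega\psi_\omega(\vec x)\,g_\omega(z;x_1-y_1)\,\psi_\omega(\vec y)^*+\mathcal K(\vec x,\vec y)+\mathcal E(z;\vec x,\vec y),
\end{equation}
where $\mathcal K$ is local and independent of $z$, and $\|\mathcal E(z)\|^\infty_{c_1|z|}\le C|z|$.
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbed right inverse.} Let $N_\omega(z)=N[k_\omega(z),U_\omega(z)]$. By \eqref{eq:bezout0} and \eqref{eq:bloch},
\[
(h-z)K^0+\sum_\omega N_\omega(z)M_\omega^0=1+Y(z),\qquad\|Y(z)\|\le C(\lambda_0+r_0)\le\tfrac12,
\]
after decreasing $\lambda_0$ and $r_0$. The operators $K(z)=K^0(1+Y(z))^{-1}$ and $M_\omega(z)=M^0_\omega(1+Y(z))^{-1}$ are local and analytic for $|z|\le r_0$, and
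\begin{equation}\label{eq:bezout}
(h-z)K(z)+\sum_\omega N_\omega(z)M_\omega(z)=1 .
\end{equation}
By \eqref{eq:leibniz} and \eqref{eq:bloch} we also have
\begin{equation}\label{eq:inter}
(h-z)U_\omega(z)\approx N_\omega(z)D_{k_\omega(z)} .
\end{equation}

\emph{Step 2: the operator $M_\omega(0)$.} Fix $\omega$, and let $N=N[k,Z]$. By Lemma \ref{lem:sa}, $N\approx N_\omega(0)$ and $hZ\approx ND_k$. Since $k$ is real, $D_k^*=-e^{-ik}D_kT$. Taking adjoints gives
\[
Z^*h\approx-e^{-ik}D_kTN^* .
\]
From the definition of $N$ and from $e^{-ik}T=1+e^{-ik}D_kT$, we get
\[
Z^*N=e^{-ik}T\Omega-\overline\Omega=-iJ+e^{-ik}D_kT\Omega .
\]
Moreover $J\approx v$, and $Z^*N_{-\omega}(0)\approx0$ by \eqref{eq:cross}. Multiplying \eqref{eq:bezout} at $z=0$ on the left by $Z^*$ therefore yields
\[
Z^*\approx-ivM_\omega(0)+e^{-ik}D_kT\big(\Omega M_\omega(0)-N^*K(0)\big).
\]
That is, for a local operator $M'_\omega$,
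\begin{equation}\label{eq:M}
M_\omega(0)\approx\frac ivZ^*+D_kM'_\omega .
\end{equation}

\emph{Step 3: inversion.} Choose $c_0$ so small that all the errors denoted by $\approx$ so far are $O(|z|^3)$ on $\Sigma$. By Lemma \ref{lem:sa} and Taylor's formula,
\begin{equation}\label{eq:kz}
k_\omega(z)=k+z/v+O(|z|^2)\qquad\text{on }\Sigma .
\end{equation}
Let $s=c_1|z|$. For $r$ and $c_1$ small, the imaginary parts of $k_\omega(z)$ and $k+z/v$ have the same sign and modulus at least $2s$. The kernel of $D_p^{-1}$ at separation $m$ is $e^{ipm}\mathbf 1(m\ge0)$ if $\Im p>0$, and $-e^{ipm}\mathbf 1(m<0)$ if $\Im p<0$. Hence
\begin{equation}\label{eq:Dinv}
\|D_{k_\omega(z)}^{-1}\|_s\le\frac C{|z|},\qquad\|D_{k_\omega(z)}^{-1}\|_s^\infty\le1,\qquad
\|D_{k_\omega(z)}^{-1}-D_{k+z/v}^{-1}\|^\infty_s\le C|z| .
\end{equation}
The last bound uses \eqref{eq:kz} and $|z|^2|m|e^{-s|m|}\le C|z|$. Now set
\[
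\widetilde G=K(z)+\sum_\omega U_\omega(z)D_{k_\omega(z)}^{-1}M_\omega(z).
\]
By \eqref{eq:bezout}, \eqref{eq:inter} and \eqref{eq:Dinv}, $(h-z)\widetilde G=1+O(|z|^2)$ and $\widetilde G=O(1/|z|)$ in the norm $\|\cdot\|_s$. For $r$ small, a Neumann series gives $\|G(z)-\widetilde G\|_s\le C|z|$.

Up to errors of norm $O(|z|)$, we have $K(z)=K(0)$ and $U_\omega(z)=Z$, and \eqref{eq:M} gives $M_\omega(z)=\frac ivZ^*+D_{k_\omega(z)}M'_\omega$. By \eqref{eq:module} and \eqref{eq:Dinv},
\[
\Big\|U_\omega(z)D_{k_\omega(z)}^{-1}M_\omega(z)-\frac ivZD_{k+z/v}^{-1}Z^*-ZM'_\omega\Big\|_s^\infty\le C|z| .
\]
The kernel of $\frac ivD^{-1}_{k+z/v}$ is $e^{ikm}g_\omega(z;m)$. This proves \eqref{eq:G}, with $\mathcal K=K(0)+\sum_\omega Z_\omega M'_\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2pt}}\label{sec:proof2pt}

Items (i) and (ii) were proved after \eqref{eq:param}. Here we prove (iii), from which (iv) is deduced in Appendix \ref{app:round}. By antiperiodicity and left-continuity we may take $t=x_0-y_0\in(0,\beta)$. Write $m=x_1-y_1$ and $d=|t|_\beta+|m|$.

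\paragraph{The contour.} In the region $\mathcal B=\{|\Im z|\le|\Re z|+1/\beta\}$ we have
\[
|1+e^{-\beta z}|\ge c\max(1,e^{-\beta\Re z}).
\]
This is clear if $\beta|\Re z|\ge\frac12$. Otherwise $\beta|\Im z|<\pi/2$, so $\Re e^{-\beta z}>0$. Thus $f_t$ is analytic on $\mathcal B$ and bounded by $Ce^{-|t|_\beta|\Re z|}$. Since $|z|\le2|\Re z|+1/\beta$,
\begin{equation}\label{eq:ft}
|f_t(z)|\le Ce^{-|t|_\beta|z|/2}\qquad\text{on }\mathcal B .
\end{equation}
Let $\Gamma$ be the clockwise boundary of $\mathcal B\cap\{|\Re z|\le\|h_0\|_{\rm op}+2\}$. As $\oint_\Gamma f_t=0$,
\[
f_t(h)=\frac1{2\pi i}\oint_\Gamma f_t(z)\big(G(z)-\mathcal K\big)\,dz .
\]
Let $\Gamma_r=\Gamma\cap\{|z|\le r\}$. For $\beta_0$ large, the condition $\beta_0\le\beta\le\kappa L_2$ implies $e^{-c_0L_2}\le1/\beta\le r/2$. Hence $\Gamma_r\subset\Sigma$.

\paragraph{The strip.} Call a kernel \emph{negligible} if, at fixed $m$, its $n$-th Fourier coefficient in $y_1$ is bounded by
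\[
Cw_n^{-1}e^{-\gamma|x_2-y_2|}(1+d)^{-2}.
\]
The set $\Gamma\setminus\Gamma_r$ lies at distance at least $r/2$ from the spectrum of $h_0$. There $G(z)$ is local, by Lemma \ref{lem:CT} for $h_0$ and a Neumann series in $\lambda\varphi$; for this we decrease $\lambda_0$ one last time. By \eqref{eq:ft}, the contribution of $\Gamma\setminus\Gamma_r$ decays exponentially in $d$ and is negligible.

On $\Gamma_r$ we insert \eqref{eq:G}. The contribution of $\mathcal E$ is negligible, because
\[
\int_{\Gamma_r}|z|\,e^{-c|z|d}\,|dz|\le C(1+d)^{-2}.
\]
The remaining terms are $\psi_\omega(\vec x)\Phi_\omega(t,m)\psi_\omega(\vec y)^*$, where
\[
\Phi_\omega(t,m)=\frac1{2\pi i}\int_{\Gamma_r}f_t(z)g_\omega(z;m)\,dz .
\]
Let $\check g^\infty_\omega$ be given by \eqref{eq:gcheck} with $L_1^{-1}\sum_{q_1}$ replaced by $\int dq_1/2\pi$. The functions $\Phi_\omega$ and $\check g^\infty_\omega$ are two regularizations of the same free propagator, and they differ by $O((1+d)^{-3})$ by Lemma \ref{lem:rel}. Since $Z_\omega$ is local, we conclude that
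\begin{equation}\label{eq:strip}
f_t(h)(\vec x,\vec y)-\sum_\omega\psi_\omega(\vec x)\,\check g^\infty_\omega(t,m)\,\psi_\omega(\vec y)^*\quad\text{is negligible.}
\end{equation}

\paragraph{The cylinder.} The method of images, applied to the resolvents on $\Gamma$, gives
\[
f_t(h_L)(\vec x,\vec y)=\sum_{j\in\Z}f_t(h)(\vec x+jL_1\vec e_1,\vec y).
\]
By Poisson summation, with $k=k_F^\omega(\lambda)$,
\begin{equation}\label{eq:poisson}
\sum_je^{ik(m+jL_1)}\,\check g^\infty_\omega(t,m+jL_1)=e^{ikm}\,\check g_\omega(t,m).
\end{equation}
This is the main term of \eqref{eq:main}. For the remainder, $\|\bm x-\bm y\|\le(\kappa+1)L_1$ gives
\[
\sum_j\big(1+|t|_\beta+|m+jL_1|\big)^{-2}\le(1+\|\bm x-\bm y\|)^{-2}+CL_1^{-2}\le C(1+\|\bm x-\bm y\|)^{-2}.
\]
Finally, $R$ does not depend on $\rho$. We choose $\rho=|\lambda|/\lambda_0$, or let $\rho\to0$ if $\lambda=0$. Then $w_n^{-1}\le C|\lambda|^{\delta_{n\ne0}}e^{-\gamma|n|}$, and \eqref{eq:Rbd} follows. \qed

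\section{Transport coefficients}\label{sec:transport}

\subsection{The Kubo formula on the half-plane}

Fix a convergent sequence of volumes, and take $x_1\in(-L_1/2,L_1/2]$ on the cylinder. The Hamiltonians on the cylinder and on the strip are uniformly bounded and finite-ranged, and their entries have the same limits. So both converge strongly to an operator on the half-plane, with frequency $\alpha_\infty$. In this section $h$ denotes that operator, and $G(z)$ its resolvent.

The expectation in \eqref{eq:kubo} equals $\tr\big(\mathcal J_\nu[e^{ih_Lt}Pe^{-ih_Lt},(1+e^{\beta h_L})^{-1}]\big)$, and $\mathcal J_\nu$ is supported on a fixed finite set. By strong convergence and dominated convergence, the limits $L\to\infty$ and $\beta\to\infty$ exist. With $\Pi=\frac12(1-\sgn h)$, they give
\begin{equation}\label{eq:chi}
\begin{split}
\chi_\nu(\eta,\theta)&=\theta\sum_{\vec y}\phi_\infty(\theta y_1,y_2/\ell)\,\mathcal L(j_{\nu,\vec y},P),\\
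\mathcal L(j,Q)&:=i\int_{-\infty}^0dt\,e^{\eta t}\tr\big(j\,[e^{iht}Qe^{-iht},\Pi]\big).
\end{split}
\end{equation}
Charge conservation is the identity $\mathcal L(j,1)=0$.

\begin{lemma}[Imaginary frequencies]\label{lem:wick}
For $j$ of finite rank and $Q$ bounded,
\begin{equation}\label{eq:wick}
\mathcal L(j,Q)=-\int_\R\frac{ds}{2\pi}\,\tr\big(j\,G(is+i\eta)\,Q\,G(is)\big),
\end{equation}
with principal values at $s=0$, at $s=-\eta$ and at infinity.
\end{lemma}

\begin{proof}
Let $X=i\int_{-\infty}^0e^{\eta t}e^{iht}Qe^{-iht}dt$. Integration by parts gives $(h-i\eta)X-Xh=Q$. Hence
\[
G(is+i\eta)\,Q\,G(is)=XG(is)-G(is+i\eta)X .
\]
By the spectral theorem, the principal value of $\int G(is)\,ds/2\pi$ converges strongly to $\frac12-\Pi$. So the right side of \eqref{eq:wick} equals $\tr(j[X,\Pi])$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:resp}}

\paragraph{The resolvent on the half-plane.} Take $\rho=1$. By a diagonal argument, pass to a subsequence along which $k_F^+(\lambda)$, $v_{1,+}(\lambda)$, all $Z_{n,+}(x_2)$ and all entries of $\mathcal K$ converge. Let $v$ and $\psi$ be the limits of $v_{1,+}(\lambda)$ and $\psi_+$. By \eqref{eq:Zbd}, $|\psi(\vec x)|\le Ce^{-cx_2}$, and $\psi_-\to0$ pointwise. For $0<|s|\le r$, Proposition \ref{prp:G} becomes
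\begin{equation}\label{eq:Ghalf}
\big|G(is;\vec x,\vec y)-\psi(\vec x)g_v(is;m)\psi(\vec y)^*-\mathcal K(\vec x,\vec y)\big|\le C|s|\,e^{-c|s||m|-c|x_2-y_2|},
\end{equation}
with $m=x_1-y_1$ and $|\mathcal K(\vec x,\vec y)|\le Ce^{-c|\vec x-\vec y|}$. For $|s|\ge r/2$, Lemma \ref{lem:CT} gives
\begin{equation}\label{eq:Glarge}
|G(is;\vec x,\vec y)|\le C|s|^{-1}e^{-c|\vec x-\vec y|}.
\end{equation}
In particular, for all $s\ne0$,
\begin{equation}\label{eq:Gall}
|G(is;\vec x,\vec y)|\le C(1+|s|)^{-1}e^{-c|x_2-y_2|}.
\end{equation}

Fix $\vec y$, and let $j=j_{\nu,\vec y}$, $\theta\le1$ and $\eta\le r/2$. The operator $j$ is supported on at most six sites adjacent or equal to $\vec y$, in the columns $y_1$ and $y_1+1$. We denote such sites by $\vec y\,'$ and $\vec y\,''$. Since $\sum_{x_1}|P(\vec x)|\le C/\theta$, \eqref{eq:Gall} implies
\begin{equation}\label{eq:dom}
\big|\tr\big(jG(is+i\eta)PG(is)\big)\big|\le C\theta^{-1}(1+|s|)^{-2}.
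\end{equation}
So the limit $\eta\to0^+$ of $\chi_\nu$ exists, by dominated convergence. To compute it, we use charge conservation to replace $P$ by $Q=P-P(\vec y)$, which satisfies
\[
|Q(\vec x)|\le C\min(1,\theta|\vec x-\vec y|)\le C(\theta|\vec x-\vec y|)^{1/2}.
\]
We split the integral \eqref{eq:wick} into two parts.

\paragraph{Energies in the same half-plane.} We claim that
\begin{equation}\label{eq:same}
\int_{\R\setminus[-\eta,0]}ds\,|G(is+i\eta;\vec y\,',\vec x)|\,|G(is;\vec x,\vec y\,'')|\le\frac{Ce^{-c|x_2-y_2|}}{1+|x_1-y_1|^2}.
\end{equation}
For $|x_1-y_1|\le1$ this follows from \eqref{eq:Gall}, so let $|x_1-y_1|\ge2$. If $|s|$ or $|s+\eta|$ exceeds $r$, then \eqref{eq:Glarge} applies to both factors. Otherwise we use \eqref{eq:Ghalf}. The numbers $s$ and $s+\eta$ have the same sign, while $y_1'-x_1$ and $x_1-y_1''$ have opposite signs. By \eqref{eq:g}, the term $g_v$ therefore vanishes in one of the two factors. We bound the other factor by \eqref{eq:Gall}, and \eqref{eq:same} follows from $\int|s|e^{-c|s||m|}ds\le C/m^2$.

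Multiplying \eqref{eq:same} by $|Q(\vec x)|$ and summing over $\vec x$, we find that this part of \eqref{eq:wick} is $O(\theta^{1/2})$.

\paragraph{Energies in opposite half-planes.} Let $-\eta<s<0$. By \eqref{eq:dom}, the term $P$ in $Q$ contributes $O(\eta/\theta)$. By the resolvent identity, the constant $-P(\vec y)$ contributes
\[
P(\vec y)\int_{-\eta}^0\frac{ds}{2\pi}\,\frac{\tr\big(j\,(G(is+i\eta)-G(is))\big)}{i\eta}.
\]
In this difference $\mathcal K$ cancels, and the two step functions of \eqref{eq:g} add up to one:
\[
G(is+i\eta;\vec y\,',\vec y\,'')-G(is;\vec y\,',\vec y\,'')=\frac i{|v|}\,\psi(\vec y\,')\psi(\vec y\,'')^*+O(\eta).
\]
Collecting the terms, we obtain, uniformly in $\vec y$,
\begin{equation}\label{eq:localresp}
\mathcal L(j_{\nu,\vec y},P)=\frac{\mu_\infty(\theta\vec y)}{2\pi|v|}\,\langle\psi,j_{\nu,\vec y}\psi\rangle+O\big(\theta^{1/2}+\eta/\theta\big).
\end{equation}

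\paragraph{Conclusion.} By \eqref{eq:Zbd}, $\langle\psi,j_{\nu,\vec y}\psi\rangle=\sum_n\varrho_{\nu,n}(y_2)e^{-in\alpha_\infty y_1}$, with coefficients absolutely summable in $(n,y_2)$. The identities $(Z,Z)=1$ and $\Av J=v$ pass to the limit by dominated convergence, and become
\[
\sum_{y_2}\varrho_{0,0}(y_2)=1,\qquad\sum_{y_2}\varrho_{1,0}(y_2)=v .
\]
Insert \eqref{eq:localresp} in \eqref{eq:chi}. The errors disappear in the limit, since $\theta\sum_{\vec y}|\phi_\infty(\theta y_1,y_2/\ell)|\le C\ell$. Each mode $n\ne0$ contributes $O(\theta)$ by summation by parts in $y_1$, because $e^{in\alpha_\infty}\ne1$; by dominated convergence their sum tends to zero. The mode $n=0$ gives a Riemann sum. Hence
\[
\lim_{\theta\to0^+}\lim_{\eta\to0^+}\chi_\nu(\eta,\theta)=\frac1{2\pi|v|}\sum_{y_2}\varrho_{\nu,0}(y_2)\int_\R\mu_\infty(x,0)\,\phi_\infty(x,y_2/\ell)\,dx .
\]
Letting $\ell\to\infty$ gives $G_0=1/(2\pi|v|)$ and $G_1=v/(2\pi|v|)$.

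Finally, $v=G_1/G_0$ is determined by the half-plane operator, and so does not depend on the subsequence. Therefore $v_{1,+}(\lambda)$ converges along the whole sequence, and $\mathfrak v(\lambda)=v$. \qed

\appendix

\section{Decay estimate away from the spectrum}\label{app:CT}

We recall the Combes--Thomas bound \cite{CT}.

\begin{lemma}\label{lem:CT}
Let $X$ be a self-adjoint operator on the strip or on the half-plane, with $|X(\vec x,\vec y)|\le Ce^{-c|\vec x-\vec y|}$. If $\dist(z,\sigma(X))\ge\epsilon>0$, then
\[
|(X-z)^{-1}(\vec x,\vec y)|\le\frac{2\,e^{-c'|\vec x-\vec y|}}{\dist(z,\sigma(X))},
\]
where $c'>0$ depends only on $C$, $c$ and $\epsilon$.
\end{lemma}

\begin{proof}
By Schur's test, conjugation by $e^{\vec b\cdot\vec x}$ changes $X$ by $O(|\vec b|)$ in operator norm. For $|\vec b|=c'$ small, the change is at most $\epsilon/2$. The conjugated resolvent then has norm at most $2/\dist(z,\sigma(X))$. Take $\vec b$ parallel to $\vec x-\vec y$.
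\end{proof}

\section{The relativistic propagator}\label{app:rel}

We use the notation of Section \ref{sec:proof2pt}, and drop the label $\omega$.

\begin{lemma}\label{lem:rel}
For $0<t<\beta$,
\[
|\Phi(t,m)-\check g^\infty(t,m)|\le\frac C{(1+d)^3},\qquad|\check g^\infty(t,m)|\le\frac C{(1+d)(1+d/\beta)^2}.
\]
\end{lemma}

\begin{proof}
On $\partial\mathcal B$ we have $|z|\ge1/\beta$ and $|f_t(z)g_v(z;m)|\le Ce^{-c|z|d}$. Hence $|\Phi|\le Ce^{-cd/\beta}/(1+d)$, and the second bound follows from the first. Both $\Phi$ and $\check g^\infty$ are uniformly bounded, so we may assume $d\ge1$.

Replacing $\Gamma_r$ by the whole of $\partial\mathcal B$ changes $\Phi$ by $O(e^{-cd})$. For fixed $m$, the function $g_v(\cdot;m)$ vanishes in one half-plane, and is bounded and analytic in the other. By \eqref{eq:ft}, we may move the corresponding half of $\partial\mathcal B$ to the real axis. The result is
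\[
\Phi^\infty(t,m)=\frac1{2\pi|v|}\int_\R f_t(E)e^{iEm/v}\,dE=\int_\R\frac{dq_1}{2\pi}\,f_t(vq_1)e^{iq_1m}.
\]
For $q_0\in\frac{2\pi}\beta(\Z+\frac12)$ one has $\int_0^\beta e^{-iq_0t}f_t(E)dt=(iq_0+E)^{-1}$. So $\Phi^\infty-\check g^\infty$, viewed as a distribution in $(t,m)\in\R^2$ antiperiodic in $t$, has Fourier transform
\[
\frac{1-\chi(\bm q)}{iq_0+vq_1}.
\]
Its third derivative in $q_1$ and its third difference quotient in $q_0$ are $O((1+|\bm q|)^{-4})$, hence integrable uniformly in $\beta$. Therefore $\Phi^\infty-\check g^\infty$ remains bounded after multiplication by $m^3$, or by $\beta^3(e^{2\pi it/\beta}-1)^3$. The last factor has modulus at least $|t|_\beta^3$.
\end{proof}

\section{Rounding the Fermi momentum}\label{app:round}

\paragraph{Proof of item (iv) of Theorem \ref{thm:2pt}.} The claim about \eqref{eq:vel} holds because $\hat H''$ is bounded. Formula \eqref{eq:poisson} is valid for every real $k$, provided the same $k$ is used in \eqref{eq:gcheck}. By Lemma \ref{lem:rel}, moving $k$ by at most $\pi/L_1$ changes its left side by at most
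\[
\frac\pi{L_1}\sum_j|m+jL_1|\,|\check g^\infty_\omega(t,m+jL_1)|\le\frac C{L_1}\sum_j\Big(1+\frac{|t|_\beta+|m+jL_1|}\beta\Big)^{-2}.
\]
Since $\beta\le\kappa L_1$, this is at most $CL_1^{-1}(1+\|(t,m)\|/\beta)^{-2}$. Together with \eqref{eq:Zbd} and \eqref{eq:Rbd}, this gives \eqref{eq:rounded}. \qed

\paragraph{The extra term cannot be omitted.} Take $\lambda=0$, and multiply $A$ by a phase so that $k_F^+=\pi$. Let $\beta=L_2=L_1$ with $L_1$ odd; infinitely many denominators are odd, because consecutive ones are coprime. Then $k^+_{F,L}=\pi\pm\pi/L_1$.

Consider the Fourier coefficient of the two-point function at $\bm k=(\pi/\beta,k^+_{F,L})$, and its expectation in the vector $\xi^+(k^+_{F,L})$. The exact value is
\[
\frac1{i\pi/\beta+\varepsilon_+(k^+_{F,L})-\mu}=\frac{L_1}{i\pi\pm\pi v_+}+O(1),
\]
whereas the rounded main term gives $L_1/(i\pi)+O(1)$. The difference is of order $L_1$. A remainder bounded by $Ce^{-c|x_2-y_2|}(1+\|\bm x\|)^{-1-\vartheta}$, with $\vartheta>0$, could contribute only $o(L_1)$.

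\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman, G. M. Graf. Localization bounds for an electron gas. {\it J. Phys. A} {\bf 31} (1998), 6783--6806.

\bibitem{AMP} G. Antinucci, V. Mastropietro, M. Porta. Universal edge transport in interacting Hall systems. {\it Comm. Math. Phys.} {\bf 362} (2018), 295--359.

\bibitem{BLS} J. Bellissard, R. Lima, E. Scoppola. Localization in $\nu$-dimensional incommensurate structures. {\it Comm. Math. Phys.} {\bf 88} (1983), 465--477.

\bibitem{BW} A. Bols, A. H. Werner. Absolutely continuous edge spectrum of Hall insulators on the lattice. {\it Ann. Henri Poincar\'e} {\bf 23} (2022), 549--554.

\bibitem{CMP} F. Caragiulo, V. Mastropietro, M. Porta. Edge transport in Haldane-like models with quasi-periodic disorder. arXiv:2410.03946.

\bibitem{CT} J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\it Comm. Math. Phys.} {\bf 34} (1973), 251--270.

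\bibitem{EG} P. Elbau, G. M. Graf. Equality of bulk and edge Hall conductance revisited. {\it Comm. Math. Phys.} {\bf 229} (2002), 415--432.

\bibitem{Hal} F. D. M. Haldane. Model for a quantum Hall effect without Landau levels: condensed-matter realization of the ``parity anomaly''. {\it Phys. Rev. Lett.} {\bf 61} (1988), 2015--2018.

\bibitem{Halperin} B. I. Halperin. Quantized Hall conductance, current-carrying edge states, and the existence of extended states in a two-dimensional disordered potential. {\it Phys. Rev. B} {\bf 25} (1982), 2185--2190.

\bibitem{JS} R. A. Johnson, G. R. Sell. Smoothness of spectral subbundles and reducibility of quasi-periodic linear differential systems. {\it J. Differential Equations} {\bf 41} (1981), 262--288.

\bibitem{KPS} I. Kachkovskiy, L. Parnovski, R. Shterenberg. Convergence of perturbation series for unbounded monotone quasiperiodic operators. arXiv:2006.00346.

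\bibitem{KFP} C. L. Kane, M. P. A. Fisher, J. Polchinski. Randomness at the edge: theory of quantum Hall transport at filling $\nu=2/3$. {\it Phys. Rev. Lett.} {\bf 72} (1994), 4129--4132.

\bibitem{LWYZ} X. Li, Z. Wang, J. You, Q. Zhou. Transfer operators, canonical center dynamics, and spectral applications for long-range operators. arXiv:2606.29154.

\bibitem{MP} V. Mastropietro, M. Porta. Multi-channel Luttinger liquids at the edge of quantum Hall systems. arXiv:2108.13708.

\bibitem{PS} M. Porta, H. P. Singh. Large scale response of gapless $1d$ and quasi-$1d$ systems. arXiv:2411.04023.

\bibitem{SKR} H. Schulz-Baldes, J. Kellendonk, T. Richter. Simultaneous quantization of edge and bulk Hall conductivity. {\it J. Phys. A} {\bf 33} (2000), L27--L32.

\bibitem{SZ} J. Sj\"ostrand, M. Zworski. Elementary linear algebra for advanced spectral problems. {\it Ann. Inst. Fourier} {\bf 57} (2007), 2095--2141.

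\end{thebibliography}

\end{document}
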